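\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Rc}{\mathcal{R}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\fuk}{\mathcal{F}uk}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Stability Conditions and Lagrangian Cobordisms]
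{Stability Conditions and Lagrangian Cobordisms: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hensel's theorem that a stability condition on the
derived Fukaya category $D\fuk(M)$ induces one on the derived Fukaya category
of cobordisms $D\fuk(\C\times M)$, and that local finiteness is inherited.
The Harder--Narasimhan filtration of an arbitrary object is obtained by sorting
the factors of a cone decomposition twice, first by height and then by phase.
The argument uses no $t$-structures. It applies to every even value
$\kappa\geq 2$ of the parameter in the construction, where $\kappa\geq4$ was
assumed originally.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A vector bundle on a curve is built in a canonical way from semistable bundles
of decreasing slopes. Bridgeland \cite{Bri07} made this property the central
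axiom of a \emph{stability condition} on a triangulated category: every object
has to admit a \emph{Harder--Narasimhan filtration}, that is, an iterated cone
decomposition into semistable objects of decreasing phases. When one constructs
a stability condition, this axiom is usually the hard one to verify.

In symplectic topology, iterated cone decompositions arise from \emph{Lagrangian
cobordisms}. Biran and Cornea \cite{BC13,BC14,BC17} organized the cobordisms in
$\C\times M$ into a Fukaya category and decomposed each of them into products of
its ends with curves in the plane. Hensel \cite{Hen17} combined the two theories
and proved the following result (see Theorem~\ref{thm:main} for the precise
form).

\begin{thmA}
Every stability condition on $D\fuk(M)$ induces a stability condition on
$D\fuk(\C\times M)$. If the former is locally-finite, then so is the latter.
\end{thmA}

The purpose of this paper is to give a simpler proof. We construct the same
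stability conditions as Hensel, starting from the same Floer-theoretic
foundations, which are listed in Section~\ref{sec:functors}.

\subsection{The relation to earlier work}
The proof in \cite[Sect.~7]{Hen17} finds Harder--Narasimhan filtrations first for
cobordisms and then for cones, one cone at a time. At each cone, factors of the
same height may interact and have to be merged and filtered anew. This leads to a
long case analysis of heights and phases, and local finiteness requires another.

The shortest alternative known to us is to glue stability conditions along a
semiorthogonal decomposition, following Collins and Polishchuk \cite{CP10}; see
\cite{Kaw19} for categories of morphisms and \cite{HJR24,EH26} for later
developments. Given Lemma~\ref{lem:hom} below, one can apply
\cite[Prop.~3.5(b)]{CP10} to one height after another and pass to the union.
That route glues $t$-structures, constructs filtrations in the glued heart, and
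returns to slicings through \cite[Prop.~5.3]{Bri07}. Our proof needs none of
these steps and treats all heights at once.

The elementary move that we use, exchanging two neighbouring factors whose
extension splits, is not new. It occurs in Hensel's proof, and it is standard for
semiorthogonal decompositions \cite{BK90}; see also \cite{GKR04} for
rearrangements of Harder--Narasimhan type filtrations. It is also familiar from
gluing that semistable objects split into their components when the phases of
the components are far apart. Our contribution is to arrange the argument so that
this one move does all the work.

\subsection{Strategy of the proof of Theorem~A}
The category $D\fuk(\C\times M)$ is generated by copies of $D\fuk(M)$, one for
each height $h\geq2$. There are no morphisms from a lower copy to a higher one,
and morphisms in the other direction are those of $D\fuk(M)$. This statement is
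\cite[Lemma~7.1]{Hen17}, and an ungraded description of the same morphisms is
indicated in the preprint version of \cite{BC17}. We give a new proof, in which
the only Floer groups to be computed are those of disjoint Lagrangians.

Given any object, we first sort the factors of a cone decomposition by height.
This leaves one factor for each height, which we replace by its
Harder--Narasimhan filtration in $D\fuk(M)$. We then sort the resulting factors
by phase. Those of equal height are already in the right order, and those of
different heights can be exchanged whenever they are in the wrong order. So
nothing has to be filtered a second time. The vanishing that allows the exchanges
also gives local finiteness.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} fixes the setting, and Section~\ref{sec:SC} states the
theorem. The two lemmas that we need are proved in Section~\ref{sec:cones}, and
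the theorem is deduced from them in Section~\ref{sec:proof}.

\section{Preliminaries on Lagrangian Cobordisms}\label{sec:prelim}

\subsection{The setting}
We adopt the setting of \cite[Sect.~2--3]{Hen17}. Thus $M$ is Calabi--Yau, and the
objects of $\fuk(M)$ are $\Z$-graded Lagrangian branes of a fixed admissible
class, possibly with local systems. The objects of $\fuk(\C\times M)$ are
cobordisms with the same decorations, all of whose ends are positive and lie at
heights in $\Z_{\geq1}$. In the Floer complex $CF(V,W)$, the ends of $W$ are
pushed down by a small $\epsilon>0$.

We identify branes and cobordisms with their Yoneda modules. The derived
categories are not split-completed, so these modules generate them under shifts
and cones. Subcategories are always full and closed under isomorphism.

\begin{notation}
In a triangulated category we put $\Hom^*(A,B)=\bigoplus_m\Hom(A,B[m])$. For two
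objects or classes of objects $\A$ and $\B$, we write $\A*\B$ for the class of all
$E$ that fit into an exact triangle $A\to E\to B\to A[1]$ with $A\in\A$ and
$B\in\B$. By the octahedral axiom, $*$ is associative \cite[Lemme~1.3.10]{BBD82}.
We call a relation
\[
E\in A_1*\cdots*A_n
\]
a \emph{filtration} of $E$ with \emph{factors} $A_i$. It means that there are
morphisms $0=E_0\to E_1\to\cdots\to E_n=E$ with cones $A_1,\dots,A_n$. By
associativity, we may replace a factor by any filtration of it, and we may merge
consecutive factors $A_i,\dots,A_j$ into some object of $A_i*\cdots*A_j$.
\end{notation}

\subsection{Inclusion and restriction functors}\label{sec:functors}
For integers $1\leq a<b$, let $\gamma_{a,b}\subset\C$ be a curve that arrives from
the right at height $b$, makes a half-turn, and leaves to the right at height $a$.
Put $\gamma_h=\gamma_{1,h}$, graded by $0$ along its upper end. We use four
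results of Biran and Cornea.

\begin{enumerate}[label=\textbf{(F\arabic*)}]
\item\label{F1} For $h\geq2$, the assignment $L\mapsto\gamma_h\times L$ extends to
a full and faithful triangulated functor
$\Ic^h:D\fuk(M)\to D\fuk(\C\times M)$ \cite[Sect.~4.2]{BC14}.

\item\label{F2} For $j\geq1$ there is a triangulated functor
$\Rc_j:D\fuk(\C\times M)\to D\fuk(M)$ that sends a cobordism to its end at height
$j$, and to $0$ if there is no such end \cite{BC17}. As functors,
\[
\Rc_h\Ic^h\cong\id,\qquad \Rc_1\Ic^h\cong[-1],\qquad
\Rc_j\Ic^h=0\quad(j\neq1,h).
\]
(The functor $\Rc_j$ is the pullback along a small arc around height $j$. This
arc crosses $\gamma_h$ once if $j\in\{1,h\}$ and misses it otherwise. The shift
comes from the half-turn of $\gamma_h$.)

\item\label{F3} The group $\Hom^*(V,W)=HF^*(V,W)$ is invariant under horizontal
isotopies, that is, Hamiltonian isotopies that slide the ends along themselves
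\cite{BC13,BC14}. In particular, it vanishes if such an isotopy separates $V$ from
the perturbed copy of $W$.

\item\label{F4} Let $V$ be a cobordism whose ends above height $1$ are
$L_2,\dots,L_s$, at heights $h_2<\dots<h_s$. Then
\[
V\in \Ic^{h_2}L_2[m_2]*\cdots*\Ic^{h_s}L_s[m_s]
\]
for some integers $m_j$ \cite[Thm.~A and Prop.~4.3.1]{BC17}.
\end{enumerate}

\begin{rem}
Biran and Cornea work without gradings and in characteristic $2$. Gradings and
signs were added to their constructions by Haug \cite[Sect.~4]{Hau15}, and the
graded statements above are the framework that \cite[Sect.~3 and~5]{Hen17} takes
over from these sources. We take it over in the same way. The values of the $m_j$
play no role for us, and none of \ref{F1}--\ref{F4} involves stability.
\end{rem}

\section{A Stability Condition on $D\fuk(\C\times M)$}\label{sec:SC}

\subsection{Stability conditions}
\begin{df}[\cite{Bri07}]
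A \emph{stability condition} on a triangulated category $\mathcal D$ consists of a
homomorphism $Z:K_0(\mathcal D)\to\C$ and additive subcategories $\P(\phi)$,
$\phi\in\R$, such that:
\begin{enumerate}[label=\textbf{(A\arabic*)}]
\item\label{A1} $Z[E]\in\R_{>0}\,e^{i\pi\phi}$ for $0\neq E\in\P(\phi)$;
\item\label{A2} $\P(\phi+1)=\P(\phi)[1]$;
\item\label{A3} $\Hom(\P(\psi),\P(\phi))=0$ for $\psi>\phi$;
\item\label{A4} every $E\neq0$ has a filtration $E\in A_1*\cdots*A_n$ with
$A_i\in\P(\phi_i)$ and $\phi_1>\dots>\phi_n$, called its \emph{HN-filtration}.
\end{enumerate}
For an interval $J$, let $\P(J)$ be the extension closure of the $\P(\phi)$ with
$\phi\in J$. It is quasi-abelian if $J$ has length less than $1$
\cite[Lemma~4.3]{Bri07}. The stability condition is \emph{locally-finite} if, for
some $\eta\in(0,\frac12)$, all the categories $\P((\phi-\eta,\phi+\eta))$ are of
finite length with respect to strict subobjects and strict quotients.
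\end{df}

\subsection{The construction}
Let $(Z^M,\P^M)$ be a stability condition on $D\fuk(M)$, and let $\kappa\geq2$ be
an even integer. For $h\geq2$ and $\phi\in\R$, let
\[
\P^h(\phi)=\Ic^h\,\P^M(\phi+\kappa h)
\]
denote the essential image. Define $\P_\kappa(\phi)$ to consist of the finite
direct sums of objects of the categories $\P^h(\phi)$, $h\geq2$, and put
\[
Z[E]=\sum_{j\geq2}Z^M[\Rc_jE].
\]
The sum is finite because $E$ is built from finitely many cobordisms. Since each
$\Rc_j$ is triangulated, $Z$ is a homomorphism on $K_0(D\fuk(\C\times M))$. As
$\Ic^h$ commutes with shifts, $(Z,\P_\kappa)$ is the pair defined in
\cite[Sect.~4.2]{Hen17}, where $\kappa\geq4$ is assumed.

\begin{thm}\label{thm:main}
For every even $\kappa\geq2$, the pair $(Z,\P_\kappa)$ is a stability condition on
$D\fuk(\C\times M)$. It is locally-finite if $(Z^M,\P^M)$ is locally-finite.
\end{thm}

The proof is given in Section~\ref{sec:proof}. A stability condition yields a
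bounded $t$-structure \cite{Bri07}, and a category with a bounded $t$-structure is
split-closed \cite{LC07}. We therefore recover the consequence drawn in
\cite{Hen17}.

\begin{cor}
The category $D\fuk(\C\times M)$ is split-closed whenever $D\fuk(M)$ carries a
stability condition.
\end{cor}

\section{Iterated cone decompositions}\label{sec:cones}

\subsection{Sorting the factors}
The first lemma holds in any triangulated category.

\begin{lem}\label{lem:sort}
Let $E\in A_1*\cdots*A_n$, and give each $A_i$ a weight $w_i\in\R$. Suppose that
\[
\Hom(A_j,A_i[1])=0\qquad\text{whenever } i<j \text{ and } w_i>w_j.
\]
Then $E$ has a filtration with the same factors in order of non-decreasing weight.
\end{lem}

\begin{proof}
Suppose that $w_i>w_{i+1}$ for some $i$. Every object of $A_i*A_{i+1}$ is then
isomorphic to $A_i\oplus A_{i+1}$, and so lies in $A_{i+1}*A_i$. Hence we may
exchange these two factors. This removes one pair that is out of order and creates
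no new one. The hypothesis is thus preserved, and we conclude by induction on the
number of such pairs.
\end{proof}

\subsection{Morphisms between different heights}

\begin{lem}\label{lem:hom}
For $h,k\geq2$ and $X,Y\in D\fuk(M)$,
\[
\Hom(\Ic^kX,\Ic^hY)\cong
\begin{cases}
0&\text{if } k<h,\\
\Hom(X,Y)&\text{if } k\geq h.
\end{cases}
\]
\end{lem}

\begin{proof}
The case $k=h$ is \ref{F1}. For the other cases, note that if the ends of one
curve $\gamma_{a,b}$ lie strictly between those of another, then translating the
inner curve to the right separates the two. This translation is a horizontal
isotopy. So \ref{F3} gives, for all branes $N$ and $L$,
\begin{align}
\Hom^*(\gamma_k\times N,\gamma_h\times L)&=0
 &&\text{if } k<h,\text{ as } 1-\epsilon<1<k<h-\epsilon,\label{eq:van1}\\
\Hom^*(\gamma_k\times N,\gamma_{h,k}\times L)&=0
 &&\text{if } k>h,\text{ as } 1<h-\epsilon<k-\epsilon<k.\label{eq:van2}
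\end{align}
Since branes generate $D\fuk(M)$, \eqref{eq:van1} settles the case $k<h$.

Now let $k>h$ and fix $X$. Let $\T$ consist of the objects $E$ for which
\[
\Rc_1:\Hom^*(\Ic^kX,E)\longrightarrow\Hom^*(\Rc_1\Ic^kX,\Rc_1E)
\]
is bijective. By the five lemma, $\T$ is a triangulated subcategory. It contains
the image of $\Ic^k$, because both $\Ic^k$ and $\Rc_1\Ic^k\cong[-1]$ are full and
faithful.

Given a brane $L$, consider the cobordism $U=\gamma_{h,k}\times L$, decorated so
that its lower end is $L$. Then $U\in\T$, since both groups vanish for $E=U$: the
first by \eqref{eq:van2} and generation, the second because $U$ has no end at
height $1$. By \ref{F4}, $U$ is an extension of an object in the image of $\Ic^k$
by a shift of $\Ic^hL$. Hence $\Ic^hL\in\T$. As branes generate $D\fuk(M)$, we get
$\Ic^hY\in\T$ for every $Y$, and \ref{F2} yields
\[
\Hom(\Ic^kX,\Ic^hY)\cong\Hom(X[-1],Y[-1])\cong\Hom(X,Y).\qedhere
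\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $A\in\P^h(\phi)$ and $B\in\P^k(\psi)$. Lemma~\ref{lem:hom} and axiom \ref{A3}
for $\P^M$ show that
\begin{equation}\label{eq:hom}
\Hom(B,A)=0\qquad\text{if } k<h \text{ or } \psi+\kappa k>\phi+\kappa h.
\end{equation}
If $k>h$ and $\psi>\phi-1$, then $\psi+\kappa k>\phi+1+\kappa h$, because
$\kappa\geq2$. Applying \eqref{eq:hom} to $A$ and to $A[1]\in\P^h(\phi+1)$, we
obtain
\begin{equation}\label{eq:gap}
\Hom(B,A)=\Hom(B,A[1])=0\qquad\text{if } k\neq h\text{ and }\psi>\phi-1.
\end{equation}

\medskip\noindent\textbf{Axioms \ref{A1}--\ref{A3}.}
For $0\neq X\in\P^M(\phi+\kappa h)$, \ref{F2} gives $Z[\Ic^hX]=Z^M[X]$. This number
lies in $\R_{>0}\,e^{i\pi\phi}$ since $\kappa$ is even, and \ref{A1} follows by
additivity. Axiom \ref{A2} holds because each $\Ic^h$ commutes with the shift.
Axiom \ref{A3} follows from \eqref{eq:hom}.

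\medskip\noindent\textbf{Axiom \ref{A4}.}
Let $E$ be a non-zero object of $D\fuk(\C\times M)$.

\smallskip\noindent\emph{Step 1: sorting by height.}
The objects having a filtration in which each factor lies in the image of some
$\Ic^h$ are closed under shifts and extensions. By \ref{F4} they include all
cobordisms, so $E$ has such a filtration. There are no morphisms of any degree
from a lower height to a higher one, by Lemma~\ref{lem:hom}. Hence
Lemma~\ref{lem:sort} applies with the heights as weights. After sorting, we merge
the factors of equal height. Since $\Ic^h$ is full and triangulated, its essential
image is closed under extensions, and we arrive at
\[
E\in\Ic^2X_2*\Ic^3X_3*\cdots*\Ic^NX_N,\qquad X_h\in D\fuk(M).
\]

\noindent\emph{Step 2: sorting by phase.}
Discard the factors with $X_h=0$, and replace each remaining $\Ic^hX_h$ by the
image under $\Ic^h$ of the HN-filtration of $X_h$. This gives
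\[
E\in A_1*\cdots*A_n,\qquad 0\neq A_i\in\P^{h_i}(\phi_i),
\]
where the factors of any one height have strictly decreasing phases. So if $i<j$
and $\phi_i<\phi_j$, then $h_i\neq h_j$, and $\Hom(A_j,A_i[1])=0$ by
\eqref{eq:gap}. Lemma~\ref{lem:sort}, with the weights $-\phi_i$, now puts the
factors in order of non-increasing phase.

The factors of a given phase $\phi$ have pairwise different heights. By
\eqref{eq:gap}, all extensions between them split, so merging them produces their
direct sum, which lies in $\P_\kappa(\phi)$. Doing this for each phase gives an
HN-filtration of $E$.

\medskip\noindent\textbf{Local finiteness.}
Suppose that $(Z^M,\P^M)$ is locally-finite with parameter $\eta\in(0,\frac12)$,
and let $J=(\phi-\eta,\phi+\eta)$. Let $\B_h$ be the extension closure of the
categories $\P^h(\psi)$, $\psi\in J$. By \ref{F1}, $\B_h$ is equivalent to
$\P^M(J+\kappa h)$, so it is of finite length. Any two points of $J$ differ by
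less than $1$. Hence \eqref{eq:gap} and the long exact sequences give
\[
\Hom(\B_k,\B_h)=\Hom(\B_k,\B_h[1])=0\qquad(k\neq h).
\]
Consider finite direct sums $\bigoplus_hB_h$ with $B_h\in\B_h$. In an extension of
two such sums the connecting morphism is diagonal, so the extension is again such
a sum. These sums therefore make up all of $\P_\kappa(J)$. Morphisms between them
are diagonal as well, so
\[
\P_\kappa(J)\simeq\bigoplus_{h\geq2}\B_h
\]
as additive categories. Kernels and cokernels, and with them strict subobjects and
strict quotients, are formed summand by summand. Each object has only finitely
many non-zero summands, so $\P_\kappa(J)$ is of finite length. Thus
$(Z,\P_\kappa)$ is locally-finite with the same parameter $\eta$. \qed

\begin{thebibliography}{GKR04}

\bibitem[BBD82]{BBD82}
A.~A. Be\u{\i}linson, J.~Bernstein, and P.~Deligne.
Faisceaux pervers. \emph{Ast\'erisque}, 100:5--171, 1982.

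\bibitem[BC13]{BC13}
P.~Biran and O.~Cornea.
Lagrangian cobordism.~I. \emph{J. Amer. Math. Soc.}, 26(2):295--340, 2013.

\bibitem[BC14]{BC14}
P.~Biran and O.~Cornea.
Lagrangian cobordism and Fukaya categories.
\emph{Geom. Funct. Anal.}, 24(6):1731--1830, 2014.

\bibitem[BC17]{BC17}
P.~Biran and O.~Cornea.
Cone-decompositions of Lagrangian cobordisms in Lefschetz fibrations.
\emph{Selecta Math. (N.S.)}, 23, 2017.
Preprint version: \emph{Lagrangian cobordism in Lefschetz fibrations},
arXiv:1504.00922.

\bibitem[BK90]{BK90}
A.~I. Bondal and M.~M. Kapranov.
Representable functors, Serre functors, and mutations.
\emph{Math. USSR-Izv.}, 35(3):519--541, 1990.

\bibitem[Bri07]{Bri07}
T.~Bridgeland.
Stability conditions on triangulated categories.
\emph{Ann. of Math. (2)}, 166(2):317--345, 2007.

\bibitem[CP10]{CP10}
J.~Collins and A.~Polishchuk.
Gluing stability conditions.
\emph{Adv. Theor. Math. Phys.}, 14(2):563--607, 2010.

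\bibitem[EH26]{EH26}
C.~Evangelatos and F.~Haiden.
Gluing abelian categories and stability conditions. arXiv:2608.21201, 2026.

\bibitem[GKR04]{GKR04}
A.~L. Gorodentsev, S.~A. Kuleshov, and A.~N. Rudakov.
$t$-stabilities and $t$-structures on triangulated categories.
\emph{Izv. Math.}, 68(4):749--781, 2004.

\bibitem[Hau15]{Hau15}
L.~Haug.
The Lagrangian cobordism group of $T^2$.
\emph{Selecta Math. (N.S.)}, 21(3):1021--1069, 2015.

\bibitem[Hen17]{Hen17}
F.~Hensel.
Stability conditions and Lagrangian cobordisms. arXiv:1712.02252.
Numbering refers to the version of December 2017.

\bibitem[HJR24]{HJR24}
D.~Halpern-Leistner, J.~Jiang, and A.-A. Robotis.
Quasi-convergence of stability conditions. arXiv:2401.00600, 2024.

\bibitem[Kaw19]{Kaw19}
K.~Kawatani.
Stability conditions on morphisms in a category. arXiv:1905.05470, 2019.

\bibitem[LC07]{LC07}
J.~Le and X.-W. Chen.
Karoubianness of a triangulated category.
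\emph{J. Algebra}, 310(1):452--457, 2007.

\end{thebibliography}

\end{document}
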